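\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

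\title{Deleting several hyperplanes from a free arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe proved that deleting one hyperplane from a free arrangement gives a
logarithmic derivation module of projective dimension at most one, with at
most one extra generator. We find the optimal bound on the projective dimension
for every set $\B$ of deleted hyperplanes. Over an infinite field and in
dimension $\ell$, it is $\min\{|\B|,\ell-2\}$ if $\B$ is linearly independent,
and $\ell-2$ otherwise. In the independent case we construct a free resolution
whose size, apart from the original basis, is bounded in terms of $|\B|$. For
two hyperplanes there are at most three extra generators, and the intersection
lattice decides whether the projective dimension is two.
\end{abstract}

\section{Introduction}

We begin with the notation needed for the statements; the rest is in \S2. Let
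$\K$ be a field, $V=\K^\ell$ with $\ell\ge2$, and $S=\K[x_1,\ldots,x_\ell]$ the
ring of polynomials on $V$. An \textbf{arrangement} $\A$ is a finite set of
hyperplanes $H=\ker\alpha_H$ with $\alpha_H\in V^*$. It need not be essential.
Its \textbf{logarithmic derivation module} is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H\ \text{for all }H\in\A\},
$$
and $\A$ is \textbf{free} with $\exp(\A)=(d_1,\ldots,d_\ell)$ if
$D(\A)\simeq\bigoplus_iS[-d_i]$. For an intersection $X$ of members of $\A$, put
$\A_X:=\{H\in\A\mid H\supset X\}$ and $\A^X:=\{H\cap X\mid H\in\A\setminus\A_X\}$.
We write $\mu(M)$ for the minimal number of generators of a graded module $M$.
Since $D(\A)$ is reflexive, we always have $\pd D(\A)\le\ell-2$.

Our starting point is the following theorem of Abe.

\begin{theorem}[\cite{A}, Theorem 1.4]\label{abe}
Let $\A$ be free with $\exp(\A)=(d_1,\ldots,d_\ell)$, let $H\in\A$, and put
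$c:=|\A|-1-|\A^H|$. Then $\A\setminus\{H\}$ is either free or strictly plus-one
generated. In the second case its minimal free resolution is
$$
0\to S[-c-1]\to S[-c]\oplus\bigoplus_{i=1}^\ell S[-d_i]\to D(\A\setminus\{H\})\to0 .
$$
\end{theorem}

Abe and Denham \cite{AD} extended this to multiarrangements and, dually, to
logarithmic forms. Less is known when several hyperplanes are deleted. Chu
\cite{C} studied the deletion of two hyperplanes. She determined the minimal
free resolution for $\ell=3$, and proved for all $\ell$ that the projective
dimension is at most one exactly when there are at most $\ell+2$ generators. In
the remaining case she obtained lower bounds for the Betti numbers. Abe and
Faenzi \cite[\S2.4]{AF} found a resolution of length one for any number of
deleted hyperplanes, provided that no intersection of two of them lies on a
third member of $\A$.

We remove the restrictions on the number and on the position of the deleted
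hyperplanes. The following invariants record the best bounds that can hold.

\begin{define}
(1) For an arrangement $\B$ in $V$, put
$$
\rho(\B):=\max_{\A}\ \pd D(\A\setminus\B),\qquad
\varepsilon(\B):=\sup_{\A}\ \bigl(\mu(D(\A\setminus\B))-\ell\bigr),
$$
where $\A$ runs over all free arrangements in $V$ containing $\B$. Such $\A$
always exist (Corollary \ref{ss}).

(2) We call $\B$ \textbf{independent} if the forms $\alpha_H\ (H\in\B)$ are
linearly independent, and \textbf{dependent} otherwise.
\end{define}

Theorem \ref{abe} gives $\rho(\B)\le1$ and $\varepsilon(\B)\le1$ when $|\B|=1$.
Our main result computes $\rho(\B)$ for every $\B$ and every $\ell$.

\begin{theorem}\label{main}
Let $\K$ be infinite, and let $\B$ be any arrangement in $\K^\ell$. Then
$$
\rho(\B)=
\begin{cases}
\min\{|\B|,\ \ell-2\}&\text{if $\B$ is independent},\\
\ell-2&\text{if $\B$ is dependent}.
\end{cases}
$$
\end{theorem}

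So the natural guess $\pd D(\A\setminus\B)\le|\B|$ is true and sharp for
independent $\B$. For a dependent $\B$, such as three hyperplanes through a
subspace of codimension two, the freeness of $\A$ gives no improvement at all on
the bound coming from reflexivity.

The upper bound follows from a structure theorem valid over every field. Define
$$
r_1:=1,\qquad r_{p+1}:=\Bigl\lfloor\frac{(p+1)r_p}{2}\Bigr\rfloor,\qquad
\nu_k:=\sum_{p=1}^k\binom kp r_p .
$$
Thus $(r_p)=(1,1,1,2,5,\ldots)$ and $(\nu_k)=(1,3,7,16,40,\ldots)$. For
$\B=\{H_1,\ldots,H_k\}$ and $I\subset[k]:=\{1,\ldots,k\}$, write
$\alpha_i:=\alpha_{H_i}$ and $S_I:=S/(\alpha_i\mid i\in I)$.

\begin{theorem}[Independent deletion theorem]\label{structure}
Let $\A$ be free, and let $\B=\{H_1,\ldots,H_k\}\subset\A$ be independent. Then
there are graded submodules
$$
D(\A)=M_0\subset M_1\subset\cdots\subset M_k=D(\A\setminus\B)
$$
and integers $c_{I,t}$ and $0\le r_I\le r_{|I|}$ such that
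$$
M_p/M_{p-1}\simeq\bigoplus_{|I|=p}\ \bigoplus_{t=1}^{r_I}S_I[-c_{I,t}].
$$
Hence $D(\A\setminus\B)$ has a free resolution
\begin{gather*}
0\to G_k\to\cdots\to G_1\to G_0\oplus D(\A)\to D(\A\setminus\B)\to0,\\
G_j=\bigoplus_{I\ne\emptyset}\ \bigoplus_{t=1}^{r_I}S[-c_{I,t}-j]^{\oplus\binom{|I|}{j}}.
\end{gather*}
In particular, $\pd D(\A\setminus\B)\le k$ and $\mu(D(\A\setminus\B))\le\ell+\nu_k$.
\end{theorem}

The number of generators obeys the same dichotomy as the projective dimension.

\begin{theorem}\label{gens}
Let $\K$ be infinite, $|\B|=k$ and $\ell\ge k+2$. If $\B$ is dependent, then
$\varepsilon(\B)=\infty$. If $\B$ is independent, then
$2^k-1\le\varepsilon(\B)\le\nu_k$.
\end{theorem}

\begin{rem}
(1) The two bounds in Theorem \ref{gens} agree for $k\le3$. We do not know the
exact value of $\varepsilon(\B)$ for independent $\B$ with $k\ge4$.

(2) The lower bounds need an assumption on $\K$. If $\K$ is finite and $\B$
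consists of all hyperplanes, then $\rho(\B)=\varepsilon(\B)=0$.
\end{rem}

For a given $\A$, independence is only needed among deleted hyperplanes which
interact. Let $\Gamma(\A,\B)$ be the graph on $\B$ in which $H$ and $H'$ are
adjacent if $|\A_{H\cap H'}|\ge3$. The theorem of Abe and Faenzi concerns the
case in which this graph has no edges.

\begin{cor}\label{graph}
Let $\A$ be free and $\B\subset\A$. Assume that each connected component of
$\Gamma(\A,\B)$ is an independent arrangement, and let $k_1,\ldots,k_s$ be the
sizes of the components. Then
$$
\pd D(\A\setminus\B)\le\max_jk_j,\qquad
\mu(D(\A\setminus\B))\le\ell+\sum_j\nu_{k_j}.
$$
\end{cor}

Two distinct hyperplanes are always independent, and for them all the degrees
can be read off from the intersection lattice. The next theorem settles the
case left open in \cite{C}. We omit the case $|\A_X|=2$, which is contained in
\cite{C} and \cite{AF}.

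\begin{theorem}\label{two}
Let $\A$ be free, let $H_1,H_2\in\A$ be distinct, and assume that
$X:=H_1\cap H_2$ satisfies $|\A_X|\ge3$. Put $\C:=\A\setminus\{H_1,H_2\}$,
$c_i:=|\A|-1-|\A^{H_i}|$ and
$$
d:=|\A|-3-\sum_{Z\in\A^X}\bigl(\min\{|(\A_Z)^{H_1}|,\,|(\A_Z)^{H_2}|\}-1\bigr).
$$
Then $d\ge\max\{c_1,c_2\}-1$, and there is a free resolution
\begin{equation}\label{res2}
\begin{split}
0\to S[-d-2]&\to S[-d-1]^{\oplus2}\oplus S[-c_1-1]\oplus S[-c_2-1]\\
&\to S[-d]\oplus S[-c_1]\oplus S[-c_2]\oplus D(\A)\to D(\C)\to0 .
\end{split}
\end{equation}
\begin{itemize}
\item[(1)] If $d\ge\max\{c_1,c_2\}$, then \eqref{res2} is minimal. Thus
$\pd D(\C)=2$ and $\mu(D(\C))=\ell+3$.
\item[(2)] Otherwise $\pd D(\C)\le1$ and $\mu(D(\C))\le\ell+2$.
\end{itemize}
\end{theorem}

Our method also extends the two results of \cite{AD} from one hyperplane to $k$.
For $\mathbf m:\A\to\mathbb Z_{\ge0}$, let $D(\A,\mathbf m)$ be the module of
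derivations with $\theta(\alpha_H)\in S\alpha_H^{\mathbf m(H)}$ for all $H\in\A$,
and let $\Omega^1(\A,\mathbf m)=\Hom_S(D(\A,\mathbf m),S)$ be the module of
logarithmic $1$-forms. Let $\mathbf 1_\B$ be the indicator function of $\B$.

\begin{theorem}\label{multi}
Assume that $D(\A,\mathbf m)$ is free, and let $\B\subset\A$ be independent with
$|\B|=k$. Then $\Omega^1(\A,\mathbf m+\mathbf 1_\B)$ has projective dimension at
most $k$ and is generated by at most $\ell+\nu_k$ elements. If $\mathbf m$ is
positive on $\B$, then the same holds for $D(\A,\mathbf m-\mathbf 1_\B)$.
\end{theorem}

The article proceeds as follows. \S2 collects background. \S3 develops the two
tools, a gluing argument for the upper bounds and a lifting argument for the
lower bounds. In \S4 we prove all the results above except Theorem \ref{two},
which is treated in \S5. Examples are given in \S6.

\section{Preliminaries}

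All modules are finitely generated, except for local cohomology modules. Let
$\fm:=(x_1,\ldots,x_\ell)$ and $Q(\A):=\prod_{H\in\A}\alpha_H$. We abbreviate
$S_{\{i\}}$ and $S_{\{i,j\}}$ to $S_i$ and $S_{ij}$. For a prime ideal
$\fp\subset S$, put $\A_\fp:=\{H\in\A\mid\alpha_H\in\fp\}$. The definition gives
$D(\A)_\fp=D(\A_\fp)_\fp$. We use two classical facts on arrangements.

\begin{theorem}[Saito's criterion, \cite{Sa}, \cite{OT}]\label{saito}
Derivations $\theta_1,\ldots,\theta_\ell\in D(\A)$ form a basis if and only if
$\det(\theta_i(x_j))$ is a non-zero scalar multiple of $Q(\A)$.
\end{theorem}

\begin{prop}[Terao's polynomial, \cite{T}, \cite{OT}]\label{terao}
Let $\C$ be an arrangement, $H\notin\C$ a hyperplane, and
$\C\cap H:=\{L\cap H\mid L\in\C\}$. Then for every $\theta\in D(\C)$, the
restriction $\theta(\alpha_H)|_H$ is divisible by the polynomial
$Q(\C)|_H/Q(\C\cap H)$.
\end{prop}

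From commutative algebra we use the depth lemma, the Auslander--Buchsbaum
formula, and the inequality $\depth M_\fp\ge\min\{2,\hgt\fp\}$ for reflexive $M$.
We also need the following.

\begin{lemma}[Acyclicity lemma, \cite{PS}]\label{acyclic}
Let $0\to G_t\to\cdots\to G_0$ be a complex of finite free modules over a
noetherian local ring of depth at least $t$. If $H_i(G)$ has finite length for
all $i>0$, then $H_i(G)=0$ for all $i>0$.
\end{lemma}

The next lemma belongs to the theory of products of linear ideals in \cite{CH}
and \cite{CT}. We include a direct proof.

\begin{lemma}\label{product}
Let $\fp_1,\ldots,\fp_s\subset S$ be ideals, each generated by two independent
linear forms. Assume that $\hgt\sum_{a\in I}\fp_a\ge|I|+2$ for all $I\subset[s]$
with $|I|\ge2$. Then the ideal $\bigcap_a\fp_a$ has projective dimension $s$ and
exactly $2^s$ minimal generators.
\end{lemma}

\begin{proof}
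Let $G$ be the tensor product of the resolutions $0\to S\to S^2$ of the $\fp_a$.
For a prime $\fp\ne0$, put $t(\fp):=|\{a\mid\fp_a\subset\fp\}|$. Then $G_\fp$ is
homotopy equivalent to a free complex of length $t(\fp)$, and $t(\fp)<\hgt\fp$.
Lemma \ref{acyclic}, applied at a minimal prime of the support of the higher
homology, shows that $G$ is acyclic. Moreover, $H_0(G)=\bigotimes_a\fp_a$ has
positive depth at every $\fp\ne0$. So it is torsion-free, and is isomorphic to
$\prod_a\fp_a$. Thus $G$ is the minimal free resolution of this product.

If $t(\fp)\ge2$, then $\pd(S/\prod_a\fp_a)_\fp\le t(\fp)+1<\hgt\fp$, so $\fp$ is
not associated to $S/\prod_a\fp_a$. If $t(\fp)\le1$, then the product and the
intersection agree at $\fp$. Hence they are equal.
\end{proof}

\section{Gluing and lifting}

We first describe the quotient of a reflexive module by a free one through
gluing conditions in codimension two. The argument is in the spirit of
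Hartshorne's theory of generalized divisors \cite{H}.

\begin{prop}\label{glue}
Let $\alpha_1,\ldots,\alpha_k$ be linear forms, any three or fewer of which are
independent. Let $F\subset M$ be graded $S$-modules with $F$ free and $M$
reflexive, and put $N:=M/F$. Assume that $\alpha_1\cdots\alpha_kN=0$ and that each
localization $N_{(\alpha_i)}$ has length one.
\begin{itemize}
\item[(1)] There are graded maps $\sigma_i:N\to S_i[-e_i]$ which are surjective
at every prime of $S$ of height at most two.
\item[(2)] Take any such maps. For $i<j$, let $\kappa_{ij}$ be the fraction field
of $S_{ij}$, and let $L_{ij}\subset\kappa_{ij}^2$ be the span of the image of $N$
under $(\sigma_i,\sigma_j)$. Then $\sigma=(\sigma_i)$ identifies $N$ with
$$
N':=\Bigl\{(g_i)\in\bigoplus_iS_i[-e_i]\ \Big|\
(g_i,g_j)\bmod(\alpha_i,\alpha_j)\in L_{ij}\text{ for all }i<j\Bigr\}.
$$
For each $i<j$, this condition is either empty or a single homogeneous equation
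$ag_i=bg_j$ in $S_{ij}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The graded $S_i$-module $N/\alpha_iN$ has rank one. Since $S_i$ is factorial,
its double dual over $S_i$ is of the form $S_i[-e_i]$. The natural map to the
double dual is surjective at all primes of $S_i$ of height at most one.

(2) The depth lemma gives
\begin{equation}\label{depth}
\depth N_\fp\ge\min\{2,\ \hgt\fp-1\}.
\end{equation}
So the associated primes of $N$ are the $(\alpha_i)$. At each of them $\sigma$ is
a surjection between modules of length one. Hence $\sigma$ is injective, and we
regard $N\subset N'\subset G:=\bigoplus_iS_i[-e_i]$.

Let $\hgt\fp\le2$. If $\fp$ contains at most one $\alpha_i$, then $N_\fp=G_\fp$.
Otherwise $\fp=(\alpha_i,\alpha_j)$ and $G_\fp=(S_i)_\fp\oplus(S_j)_\fp$. Since
$N_\fp$ surjects onto both summands, we have
$$
\alpha_jN_\fp=\alpha_j(S_i)_\fp\oplus0,\qquad
\alpha_iN_\fp=0\oplus\alpha_i(S_j)_\fp .
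$$
Thus $N_\fp\supset\fp G_\fp$, and $N_\fp$ is the full preimage of $L_{ij}$. In
both cases $N_\fp=N'_\fp$.

If $\hgt\fp\ge3$, then $\depth N_\fp\ge2$ by \eqref{depth}, and
$\depth N'_\fp\ge1$ because $N'\subset G$. So $\fp$ is not associated to $N'/N$.
Hence $N'/N$ has no associated primes, and $N=N'$. Finally, $L_{ij}$ is non-zero
and is spanned by homogeneous elements, which gives the last assertion.
\end{proof}

Each equation in Proposition \ref{glue} has only two terms. The key point is
that solving such equations in one codimension produces equations of the same
kind in the next. Until Theorem \ref{filtration}, we assume that
$\alpha_1,\ldots,\alpha_k$ are independent, and we take $x_i=\alpha_i$ for $i\le k$.

\begin{define}
Let $1\le p\le k$. A \textbf{two-term system of codimension $p$} consists of the
following data.
\begin{itemize}
\item[(1)] Finitely many unknowns $u_e\in S_{I(e)}[-n_e]$. Here the
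\textbf{label} $I(e)$ is a subset of $[k]$ of size $p$.
\item[(2)] For each $J\subset[k]$ of size $p+1$, finitely many homogeneous
$S_J$-linear equations in the images $u_e|_J\in S_J[-n_e]$ of the unknowns with
$I(e)\subset J$. Each equation has at most two non-zero coefficients.
\end{itemize}
Its solutions form a graded submodule of $\bigoplus_eS_{I(e)}[-n_e]$.
\end{define}

The following elementary fact is familiar from gain graphs; compare \cite{Z}.

\begin{lemma}\label{gain}
Let $W$ be the solution module of finitely many homogeneous linear equations over
a polynomial ring, each with at most two non-zero coefficients. Assume that every
unknown has a non-zero coefficient in some equation. Then $W$ has a homogeneous
basis whose members have pairwise disjoint supports of size at least two.
\end{lemma}

\begin{proof}
Join two unknowns if they occur in a common equation. Then $W$ is a direct sum
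over the connected components. On one component, a solution with a zero
coordinate is zero, so the summand has rank at most one. If the component is a
single unknown, then the summand is zero. A non-zero summand is generated by any
non-zero homogeneous solution divided by the greatest common divisor of its
coordinates.
\end{proof}

\begin{prop}\label{step}
Let $N$ be the solution module of a two-term system of codimension $p<k$, with at
most $r$ unknowns of each label. Then there is a graded exact sequence
$$
0\to\bigoplus_eS_{I(e)}[-c_e]\to N\to N^+\to0,
$$
where $N^+$ is the solution module of a two-term system of codimension $p+1$,
with at most $\lfloor(p+1)r/2\rfloor$ unknowns of each label.
\end{prop}

\begin{proof}
For $|J|=p+1$, let $E_J$ be the set of $e$ such that $u_e$ has a non-zero
coefficient in an equation attached to $J$. Let
$W_J\subset\bigoplus_{e\in E_J}S_J[-n_e]$ be the solution module of these
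equations, and choose a basis as in Lemma \ref{gain}. It has at most
$|E_J|/2\le(p+1)r/2$ members. Put
$$
\Lambda(e):=\{j\in[k]\setminus I(e)\mid e\in E_{I(e)\cup\{j\}}\}.
$$
Restriction defines a map $N\to\bigoplus_JW_J$. Its kernel is
$\bigoplus_e(\prod_{j\in\Lambda(e)}x_j)S_{I(e)}[-n_e]$, which has the required
form with $c_e=n_e+|\Lambda(e)|$. Let $N^+$ be its image.

A family $(w_J)$ lies in $N^+$ if and only if, for each $e$, the polynomials
$$
f_j:=(w_{I(e)\cup\{j\}})_e\in S_{I(e)}/(x_j)\qquad(j\in\Lambda(e))
$$
have a common lift to $S_{I(e)}$. This is equivalent to
\begin{equation}\label{compatible}
f_j=f_{j'}\quad\text{in }S_{I(e)\cup\{j,j'\}}\qquad(j,j'\in\Lambda(e),\ j\ne j').
\end{equation}
Indeed, the $x_j$ are distinct variables of $S_{I(e)}$. Condition
\eqref{compatible} says that each monomial has the same coefficient in all those
$f_j$ for which it is not divisible by $x_j$, and these coefficients define a lift.

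Now take as new unknowns of label $J$ the coordinates of $w_J$ in the chosen
basis of $W_J$. The supports of the basis elements are disjoint, so each $(w_J)_e$
is zero or a fixed homogeneous multiple of a single new unknown. Therefore the
equations \eqref{compatible} form a two-term system of codimension $p+1$.
\end{proof}

\begin{theorem}\label{filtration}
Let $N$ be the solution module of a two-term system of codimension one, with one
unknown of each label. Then $N$ has a graded filtration
$0=N_0\subset\cdots\subset N_k=N$ such that $N_p/N_{p-1}$ is a direct sum, over
$|I|=p$, of graded free $S_I$-modules of rank at most $r_p$. In particular,
$\pd_SN\le k$ and $\mu(N)\le\nu_k$.
\end{theorem}

\begin{proof}
Proposition \ref{step} gives surjections $N=N^{(1)}\to N^{(2)}\to\cdots\to N^{(k)}$.
Here $N^{(p)}$ solves a system of codimension $p$ with at most $r_p$ unknowns of
each label. A system of codimension $k$ has no equations, so $N^{(k)}$ is free
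over $S_{[k]}$. Put $N^{(k+1)}:=0$ and $N_p:=\ker(N\to N^{(p+1)})$. The bound on
the projective dimension follows from $\pd_SS_I=|I|$.
\end{proof}

We turn to the second tool. Fix $0\ne v\in V$ and $z\in V^*$ with $z(v)=1$. Let
$\partial_v$ be the derivative along $v$, and let $S^v\subset S$ be the coordinate
ring of $V/\K v$, so that $S=S^v[z]$. Write an arrangement as $\C=\C_0\sqcup\T$,
where $\C_0$ consists of the members containing $v$. We also view $\C_0$ as an
arrangement $\C_0/v$ in $V/\K v$, and put
$$
D^v(\C_0):=\{\theta\in D(\C_0)\mid\theta(z)=0\}=S\otimes_{S^v}D(\C_0/v).
$$
We identify each member of $\T$ with its defining form $\tau$ normalized by
$\tau(v)=1$. A pair of distinct $\tau,\tau'\in\T$ is \textbf{missing} if
$\ker(\tau-\tau')\notin\C_0$.

\begin{lemma}\label{lift}
Assume that no affine line in $V^*$ contains a missing pair and a third element
of $\T$. Then $\theta\mapsto\theta-\theta(z)\partial_v$ gives an exact sequence
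$$
0\to S\,Q(\T)\partial_v\to D(\C)\to D'\to0,
$$
where
$$
D':=\{\theta\in D^v(\C_0)\mid\theta(\tau-\tau')\in(\tau,\tau')
\text{ for all missing pairs }\tau,\tau'\}.
$$
\end{lemma}

\begin{proof}
The kernel is clearly as stated, and the image lies in $D'$. Let $\theta\in D'$.
We need $f\in S$ such that
\begin{equation}\label{interp}
\theta(\tau)+f\in(\tau)\qquad(\tau\in\T),
\end{equation}
for then $\theta+f\partial_v\in D(\C)$. Over the fraction field of $S^v$,
Lagrange interpolation gives a unique solution of degree less than $|\T|$ in $z$.
It suffices to show that its coefficients lie in $O:=(S^v)_{(\gamma)}$ for each
irreducible $\gamma\in S^v$. Since $Q(\T)$ is monic in $z$, it is enough to find
some solution of \eqref{interp} in $O[z]$.

Divide $\T$ into congruence classes modulo $\gamma$. Elements of different
classes are comaximal in $O[z]$. By the Chinese remainder theorem we may treat
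one class at a time. For a class $\{\tau_0\}$, take $f=-\theta(\tau_0)$. In a
larger class, $\gamma$ is a linear form, and the elements are $\tau_0$ and some
$\tau_0+c'\gamma$ with $c'\in\K$. We can write $\theta(\gamma)=g\gamma+h\tau_0$
with $g,h\in S$ in each of the following two cases.
\begin{itemize}
\item If $\ker\gamma\in\C_0$, then we can take $h=0$. Put $c:=0$.
\item Otherwise the class is a missing pair $\{\tau_0,\tau_0+c\gamma\}$, and we
use $\theta\in D'$.
\end{itemize}
Let $f:=-\theta(\tau_0)+(g-ch)\tau_0$. Then
$$
\theta(\tau_0+c'\gamma)+f=g(\tau_0+c'\gamma)+(c'-c)h\tau_0 .
$$
This is divisible by $\tau_0+c'\gamma$ if $h=0$, if $c'=c$, or if $c'=0$. These
cases cover the class.
\end{proof}

Without missing pairs we recover the usual construction of supersolvable
arrangements, whose freeness is classical \cite{JT}.

\begin{cor}\label{ss}
Assume that $\C_0/v$ is free and that no pair is missing. Then $\C$ is free, with
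a basis consisting of $Q(\T)\partial_v$ and any lifts to $D(\C)$ of a basis of
$D(\C_0/v)$. Every arrangement is contained in a free one.
\end{cor}

\begin{proof}
The first assertion is Lemma \ref{lift}. For the second, add all the
$\ker(\tau-\tau')$ to $\C_0$, and use induction on the dimension in $V/\K v$.
\end{proof}

\section{Proofs of main results}

We start by making Proposition \ref{glue} explicit for arrangements.

\begin{prop}\label{explicit}
Let $\A$ be free, and let $\B=\{H_1,\ldots,H_k\}\subset\A$ contain no dependent
triple. Put $\C:=\A\setminus\B$ and $b_i:=Q(\C)|_{H_i}/Q(\C\cap H_i)$. Then the map
$\theta\mapsto(\theta(\alpha_i)|_{H_i}/b_i)_i$ identifies $D(\C)/D(\A)$ with the
set of $(g_i)\in\bigoplus_iS_i[-\deg b_i]$ such that
\begin{equation}\label{edge}
\frac{Q(\C\cap H_j)}{\alpha_i}\,g_i=\lambda_{ij}\,\frac{Q(\C\cap H_i)}{\alpha_j}\,g_j
\quad\text{in }S_{ij}
\end{equation}
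for all edges $\{H_i,H_j\}$ of $\Gamma(\A,\B)$ with $i<j$. Here the $\lambda_{ij}$
are certain non-zero scalars.
\end{prop}

\begin{proof}
The maps $\sigma_i(\theta):=\theta(\alpha_i)|_{H_i}/b_i$ are well defined by
Proposition \ref{terao}, and their common kernel is $D(\A)$. Let $\fp\ni\alpha_i$
be a prime of height at most two.

If $\C_\fp=\emptyset$, then $D(\C)_\fp=(\Der S)_\fp$ and $b_i$ is a unit at $\fp$.
So $\sigma_i$ is surjective at $\fp$. If moreover $\fp=(\alpha_i,\alpha_j)$, then
$L_{ij}=\kappa_{ij}^2$. This is the case in which $H_i$ and $H_j$ are not adjacent.

If $\C_\fp\ne\emptyset$, then we may choose coordinates $x=\alpha_i,y,y_3,\ldots,y_\ell$
with $\fp=(x,y)$. Fix $L\in\C_\fp$, and let $\partial\ne0$ be a constant
combination of $\partial_x,\partial_y$ with $\partial(\alpha_L)=0$. By Theorem
\ref{saito}, $D(\C_\fp)$ has the basis
$$
\eta:=\frac{Q(\C_\fp)}{\alpha_L}\,\partial,\qquad x\partial_x+y\partial_y,\qquad
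\partial_{y_3},\ldots,\partial_{y_\ell}.
$$
The localization of $\sigma_i$ kills all of these except $\eta$. We have
$\partial(\alpha_i)\ne0$, and $\alpha_L|_{H_i}$ is a non-zero multiple of $y$.
Hence, up to a non-zero scalar,
$$
\sigma_i(\eta)=\frac{Q(\C\cap H_i)/y}{Q(\C\setminus\C_\fp)|_{H_i}},
$$
which is a unit at $\fp$. So $\sigma_i$ is again surjective at $\fp$. If
$\fp=(\alpha_i,\alpha_j)$, take $y=\alpha_j$. The same formula holds with $i$ and
$j$ exchanged, and thus $L_{ij}$ is the line given by \eqref{edge}.

In particular, $D(\C)/D(\A)$ is killed by $\alpha_1\cdots\alpha_k$ and has length
one at each $(\alpha_i)$. Proposition \ref{glue} (2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Proposition \ref{explicit}, Theorem \ref{filtration} applies to
$N=D(\A\setminus\B)/D(\A)$. Let $M_p$ be the preimage of $N_p$. Resolve each
$S_I[-c_{I,t}]$ by a Koszul complex, and apply the horseshoe lemma.
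\end{proof}

\begin{proof}[Proof of Corollary \ref{graph}]
The members of a dependent triple would be pairwise adjacent, so $\B$ contains no
such triple. By Proposition \ref{explicit}, $D(\A\setminus\B)/D(\A)$ is a direct
sum over the components of $\Gamma(\A,\B)$. Theorem \ref{filtration} applies to
each summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Consider the inclusions
$$
D(\A,\mathbf m)\subset D(\A,\mathbf m-\mathbf 1_\B),\qquad
\Omega^1(\A,\mathbf m)\subset\Omega^1(\A,\mathbf m+\mathbf 1_\B).
$$
Each embeds a free module in a reflexive one, with quotient killed by
$\alpha_1\cdots\alpha_k$. Take coordinates with $x_1=\alpha_i$. For any
multiplicity $\mathbf n$, the module $D(\A,\mathbf n)_{(\alpha_i)}$ has the basis
$x_1^{\mathbf n(H_i)}\partial_{x_1},\partial_{x_2},\ldots,\partial_{x_\ell}$. So
both quotients have length one at $(\alpha_i)$. Apply Proposition \ref{glue} and
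Theorem \ref{filtration}.
\end{proof}

\begin{rem}
In Proposition \ref{glue}, the freeness of $F$ is used only for \eqref{depth}.
Hence the filtration in Theorem \ref{structure} exists whenever
$\depth D(\A)_\fp\ge\min\{3,\hgt\fp\}$ for all $\fp$. For such $\A$ and independent
$\B$, we get $\pd D(\A\setminus\B)\le\max\{\pd D(\A),|\B|\}$.
\end{rem}

For the lower bounds, we transfer the resolution of an ideal of codimension two
subspaces to $D(\A\setminus\B)$. Ideals of this kind also occur, for logarithmic
forms of graphic arrangements, in the work of Abe and Murai \cite{AM}.

\begin{prop}\label{realize}
Let $\K$ be infinite, $\ell\ge3$, and let $\B$ be any arrangement. Let
$H_1,\ldots,H_m\in\B$ be distinct, $m\ge1$, and $0\ne v\in H_1\cap\cdots\cap H_m$.
For each $i$, let $P_i$ be a product of linear forms which do not vanish at $v$
and are pairwise non-proportional modulo $\alpha_i$. Put
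$$
\fa:=\bigcap_{i=1}^m(\alpha_i,P_i).
$$
Then there is a free arrangement $\A\supset\B$ such that
$$
\pd D(\A\setminus\B)=\pd\fa,\qquad \mu(D(\A\setminus\B))=\ell-1+\mu(\fa).
$$
\end{prop}

\begin{proof}
Write $\B=\B_0\sqcup\B_1$, where $\B_0$ consists of the members containing $v$.
Normalize each factor $\beta$ of each $P_i$ by $\beta(v)=1$. For each $(i,\beta)$,
choose two distinct points on the affine line $\beta+\K\alpha_i$, and call them a
marked pair. Let $\T$ be the set of all these forms. For a general choice,
$\T\cap\B=\emptyset$ and
\begin{equation}\label{general}
\tau-\tau'\notin\K\alpha_H\qquad
(H\in\B_0,\ \text{$\tau$ and $\tau'$ in different marked pairs}).
\end{equation}
Indeed, $\beta+c\alpha_i-\beta'-c'\alpha_j\in\K\alpha_H$ is an affine condition on
$(c,c')$. If it held identically, then $H=H_i=H_j$ and $\beta-\beta'\in\K\alpha_i$,
which is excluded.

Next we work in $V/\K v$, which has dimension at least two. Choose a vector $v'$
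lying on no member of $\B_0$. Choose a finite arrangement containing $\B_0$, the
kernels of all differences of distinct elements of $\T\cup\B_1$, and at least
$|\T|$ hyperplanes outside $\B_0$ which avoid $v'$. Let $\T_0\supset\B_0$ be the
set of its members avoiding $v'$. By adding hyperplanes through $v'$, enlarge it
to an arrangement $\A_0$ satisfying the hypotheses of Corollary \ref{ss} with
respect to $v'$. Then $\C_0:=\A_0\setminus\B_0$ satisfies them too, with the same
hyperplanes through $v'$. Hence $\A_0$ is free, and $D(\C_0)$ has a homogeneous
basis
$$
\varphi:=Q(\T_0\setminus\B_0)\,\partial_{v'},\qquad
\eta_1,\ldots,\eta_{\ell-2}\in D(\A_0).
$$
Note that $e:=\deg\varphi\ge|\T|$.

Return to $V$, and put $\A:=\A_0\cup\T\cup\B_1$. This is free by Corollary
\ref{ss}, and $\A\setminus\B=\C_0\cup\T$. By \eqref{general}, the missing pairs of
$\C_0\cup\T$ are exactly the marked pairs, and Lemma \ref{lift} applies. The
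marked pair of $(i,\beta)$ imposes the condition $\theta(\alpha_i)\in(\alpha_i,\beta)$.
Every $\eta_j$ satisfies it. On the other hand, $\varphi(\alpha_i)\in S^v$ is not
divisible by $\alpha_i$, and $(\alpha_i,\beta)\cap S^v=\alpha_iS^v$. So
$g\varphi+\sum_jg_j\eta_j$ satisfies the condition if and only if
$g\in(\alpha_i,\beta)$. Since $\bigcap_\beta(\alpha_i,\beta)=(\alpha_i,P_i)$, we
obtain an exact sequence
$$
0\to S[-|\T|]\to D(\A\setminus\B)\to\fa[-e]\oplus\bigoplus_{j=1}^{\ell-2}S\eta_j\to0 .
$$
The module $\Tor_1^S(\fa[-e],\K)$ lives in degrees greater than $e\ge|\T|$. Thus
the connecting map to $\Tor_0^S(S[-|\T|],\K)$ vanishes, and both formulas follow.
\end{proof}

Now assume that $\K$ is infinite and that $\B$ is dependent. Let
$\{H_1,\ldots,H_m\}$ be a minimal dependent subset, so that $m\ge3$. After scaling,
$$
\alpha_2=\alpha_1+\alpha_3+\cdots+\alpha_m .
$$
Let $U$ be the span of these forms; any $m-1$ of them are a basis. Write
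$S=\operatorname{Sym}(U)\otimes R$, where $R$ is the polynomial ring on a
complement of $U$ in $V^*$. It has $n:=\ell-m+1$ variables. Let $\fn$ be its
graded maximal ideal.

The dependence allows us to encode an arbitrary union of codimension two
subspaces through a colon ideal. This is modelled on the known fact that ideals
with three generators can have any projective dimension \cite{Bu}, \cite{Br}.

\begin{prop}\label{circuit}
Let $n\ge3$, and let $\fb=\fp_1\cap\cdots\cap\fp_s\subset R$, where the $\fp_a$
are distinct and each is generated by two independent linear forms. Then there
are products $P_1,\ldots,P_m\in R$ of linear forms, with all factors pairwise
non-proportional, such that $\fa=\bigcap_i(\alpha_i,P_i)\subset S$ has the
following properties.
\begin{itemize}
\item[(1)] $\mu(\fa)\ge\mu(\fb)-m+1$.
\item[(2)] If $n\ge4$ and $\pd_R\fb=n-2$, then $\pd_S\fa=\ell-2$.
\end{itemize}
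\end{prop}

\begin{proof}
For each $a$, choose two general linear forms $u_a,u'_a\in\fp_a$. Put
$P_1:=\prod_au_a$ and $P_2:=\prod_au'_a$. The complete intersection $(P_1,P_2)$ is
unmixed, its associated primes are generated by linear forms, and its
$\fp_a$-primary component is $\fp_a$. For each other associated prime $\fq$,
choose $e_\fq$ such that the $\fq$-primary component contains $\fq^{e_\fq}$. For
$i\ge3$, let $P_i$ be a product of $e_\fq$ general linear forms from each such
$\fq$. Then all factors are pairwise non-proportional. For $i\ge3$, the polynomial
$P_i$ lies in no $\fp_a$ and in every other primary component. Therefore
\begin{equation}\label{colon}
(P_1,P_2):(P_3,\ldots,P_m)=\fb .
\end{equation}

Grade $S$ by the degree in $U$. Then $\fa=\bigoplus_t\fa_t$ as an $R$-module, with
$\fa_0=RP_1\cdots P_m$ and
$$
\fa_1=\{f\in U\otimes R\mid f\in R\alpha_i+P_i(U\otimes R)\text{ for all }i\}.
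$$
Write $f=g\alpha_1+\sum_{i\ge3}h_i\alpha_i$ and $\Pi:=P_3\cdots P_m$. The $P_i$
are pairwise coprime. So the conditions for the indices other than $2$ say that
$$
g=\Pi g',\qquad h_i=P_1\frac{\Pi}{P_i}h'_i\qquad(g',h'_i\in R).
$$
The condition for the index $2$ says that $h_i\equiv g\pmod{P_2}$, that is,
$$
P_ig'\equiv P_1h'_i\pmod{P_2}\qquad(3\le i\le m).
$$
By \eqref{colon}, the map $f\mapsto g'$ has image $\fb$. Its kernel is given by
$h'_i\in(P_2)$ for all $i$. Thus we have an exact sequence
\begin{equation}\label{degreeone}
0\to R^{m-2}\to\fa_1\to\fb\to0 .
\end{equation}

(1) The $R$-module $U\fa_0$ is generated by $m-1$ elements. Hence
$$
\mu(\fa)\ge\mu_R(\fa_1/U\fa_0)\ge\mu_R(\fa_1)-(m-1)\ge\mu(\fb)-m+1 .
$$

(2) We have $\depth_R\fb=2$ and $H^3_\fn(R)=0$. So \eqref{degreeone} gives
$H^2_\fn(\fa_1)\ne0$. Since $\fa_1$ is an $R$-direct summand of $\fa$, also
$H^2_\fn(\fa)\ne0$. No associated prime of $S/\fa$ contains $\fn$, and hence
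$H^0_\fn(\fa)=H^1_\fn(\fa)=0$. The spectral sequence
$H^p_{(U)}(H^q_\fn(\fa))\Rightarrow H^{p+q}_\fm(\fa)$ now gives
$$
H^2_\fm(\fa)=H^0_{(U)}(H^2_\fn(\fa)).
$$

Fix $j$. After inverting $\alpha_j$, the ideal $\fa$ agrees with
$\fa':=\bigcap_{i\ne j}(\alpha_i,P_i)$. The $\alpha_i\ (i\ne j)$ form a basis of
$U$, and
$$
\fa'=\bigoplus_wR\,w\prod_{i\ne j,\ \alpha_i\nmid w}P_i,
$$
where $w$ runs over the monomials in this basis. So $\fa'$ is free over $R$, and
$H^2_\fn(\fa)[1/\alpha_j]=H^2_\fn(\fa')[1/\alpha_j]=0$. This holds for all $j$,
so $H^2_\fn(\fa)$ is $(U)$-torsion. Consequently
$H^2_\fm(\fa)=H^2_\fn(\fa)\ne0$, while the lower local cohomology vanishes.
Thus $\depth_S\fa=2$ and $\pd_S\fa=\ell-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from Theorem \ref{structure} and reflexivity. For the
lower bounds we may assume that $\ell\ge3$ and $\B\ne\emptyset$. Let
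$t_1,t_2,\ldots$ be distinct elements of $\K$.

Suppose that $H_1,\ldots,H_s\in\B$ are independent and $1\le s\le\ell-2$. Choose
$y,y'$ such that $\alpha_1,\ldots,\alpha_s,y,y'$ are independent, and choose
$v\in\bigcap_iH_i$ with $y(v)=1$ and $y'(v)=0$. Lemma \ref{product} applies to
$\fa=\bigcap_{i=1}^s(\alpha_i,\,y+t_iy')$. By Proposition \ref{realize}, there is
a free $\A\supset\B$ with
\begin{equation}\label{lower}
\pd D(\A\setminus\B)=s,\qquad\mu(D(\A\setminus\B))=\ell+2^s-1 .
\end{equation}
This settles the independent case.

Let $\B$ be dependent, and use the notation of Proposition \ref{circuit}.

If $n\le2$, then $\ell-2\le m-1$, and we apply \eqref{lower} with $s=\ell-2$.

If $n=3$, write $R=\K[y,y',y'']$ and put $P_i:=y+t_iy'+t_i^2y''$. The ideals
$(\alpha_i,P_i)$ satisfy the hypothesis of Lemma \ref{product}. Indeed, for a
proper subset $I\subset[m]$ with $|I|\ge2$, the $\alpha_i\ (i\in I)$ span a space
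of dimension $|I|$, and the $P_i\ (i\in I)$ span one of dimension at least two.
For $I=[m]$ these dimensions are $m-1$ and $3$. Hence
$\fa=\bigcap_i(\alpha_i,P_i)$ has projective dimension $m=\ell-2$.

If $n\ge4$, write $R=\K[w_1,\ldots,w_{n-2},y,y']$ and put
$\fb:=\bigcap_a(w_a,\,y+t_ay')$. Then $\pd_R\fb=n-2$ by Lemma \ref{product}.
Proposition \ref{circuit} gives $\fa$ with $\pd\fa=\ell-2$.

In the last two cases, a general $v\in\bigcap_iH_i$ is not a zero of any $P_i$.
So Proposition \ref{realize} applies, and $\rho(\B)=\ell-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gens}]
For independent $\B$, combine Theorem \ref{structure} with \eqref{lower} for
$s=k$. For dependent $\B$, we have $n\ge3$ because $m\le k\le\ell-2$. The ideal of
$\binom{q+1}{2}$ general points of the projective plane has no non-zero forms of
degree less than $q$, and has $q+1$ independent forms of degree $q$. Let $\fb$ be
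its extension to $R$, so that $\mu(\fb)\ge q+1$. Propositions \ref{circuit} and
\ref{realize} give $\varepsilon(\B)\ge q-m+1$ for every $q$.
\end{proof}

\section{The case of two hyperplanes}

For $k=2$, a single application of Proposition \ref{step} suffices, and we can
carry it out explicitly.

\begin{proof}[Proof of Theorem \ref{two}]
Put $F:=D(\A)$ and $n_i(Z):=|(\A_Z)^{H_i}|$. Since $|\A_X|\ge3$, we have
$\C\cap H_i=\A^{H_i}$, and so $\deg b_i=c_i-1$. Every member of
$\A^{H_i}\setminus\{X\}$ meets $X$ in exactly one $Z\in\A^X$. Let
$\alpha_Z\in S_{12}$ be a linear form defining $Z$. For $\{i,j\}=\{1,2\}$ we get,
up to a non-zero scalar in the first formula,
$$
\frac{Q(\A^{H_i})}{\alpha_j}\Big|_X=\prod_{Z\in\A^X}\alpha_Z^{\,n_i(Z)-1},\qquad
|\A^{H_i}|=1+\sum_{Z\in\A^X}(n_i(Z)-1).
$$
Cancel the common factor in \eqref{edge}. Proposition \ref{explicit} then gives
$$
N:=D(\C)/F\simeq\{(g_1,g_2)\mid(g_1,g_2)|_X\in S_{12}\cdot(a_1,a_2)\}
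\subset S_1[1-c_1]\oplus S_2[1-c_2].
$$
Here $a_i\in S$ is a homogeneous lift of a non-zero scalar multiple of
$\prod_Z\alpha_Z^{\,n_i(Z)-\min\{n_1(Z),n_2(Z)\}}$. We have $\deg a_i=d-c_i+1$,
which proves the inequality for $d$.

Choose homogeneous $\varphi_1,\varphi_2,\psi\in D(\C)$ lifting $(\alpha_2,0)$,
$(0,\alpha_1)$ and $(a_1,a_2)$. Their degrees are $c_1$, $c_2$ and $d$. They give
an exact sequence
$$
0\to S_1[-c_1]\oplus S_2[-c_2]\to N\to S_{12}[-d]\to0 .
$$
The horseshoe lemma yields \eqref{res2}, with the four relations
\begin{align*}
R_1&:\ \alpha_1\varphi_1-v_1,& R_3&:\ \alpha_2\psi-a_1\varphi_1-w_1,\\
R_2&:\ \alpha_2\varphi_2-v_2,& R_4&:\ \alpha_1\psi-a_2\varphi_2-w_2,
\end{align*}
where $v_i,w_i\in F$. Computing $\alpha_1\alpha_2\psi$ in two ways gives
\begin{equation}\label{twoways}
a_1v_1+\alpha_1w_1=a_2v_2+\alpha_2w_2 .
\end{equation}
Hence $a_1R_1-a_2R_2+\alpha_1R_3-\alpha_2R_4=0$. This syzygy has degree $d+2$, so
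it gives the leftmost map of \eqref{res2}.

(2) If $d=c_i-1$ for some $i$, then $a_i$ is a non-zero constant. The leftmost map
then splits, and $\varphi_i$ is a redundant generator.

(1) If $d\ge\max\{c_1,c_2\}$, then all entries of the leftmost map lie in $\fm$.
So $\Tor_2^S(D(\C),\K)\ne0$ and $\pd D(\C)=2$. By Theorem \ref{abe}, neither
$\A\setminus\{H_1\}$ nor $\A\setminus\{H_2\}$ is free. The submodule
$D(\A\setminus\{H_i\})$ is defined by the vanishing of the other coordinate of
$N$. So it equals $F+S\varphi_i$, with the single relation $R_i$. If
$v_i\notin\fm F$, this module would be free. Therefore $v_1,v_2\in\fm F$, and
\eqref{twoways} gives $\alpha_1w_1-\alpha_2w_2\in\fm^2F$. Since $\alpha_1$ and
$\alpha_2$ are independent, $w_1,w_2\in\fm F$. Thus all entries of both maps lie in
$\fm$, and \eqref{res2} is minimal.
\end{proof}

\section{Examples}

We close with three illustrations.

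\begin{example}\label{fan}
Let $\ell=k+2$, and define $\A$ by
$$
Q(\A)=\prod_{i=1}^\ell x_i\prod_{i=1}^{\ell-1}(x_i-x_{i+1}).
$$
By Corollary \ref{ss}, $\A$ is free with $\exp(\A)=(1,2,\ldots,2)$. Let $\B$
consist of the $k$ hyperplanes $x_i=0$ with $2\le i\le\ell-1$. Then
$\A\setminus\B$ is a generic arrangement of $\ell+1$ hyperplanes, so
$\pd D(\A\setminus\B)=\ell-2=k$ by \cite{Y}. Thus the bound of Theorem
\ref{structure} on the projective dimension is attained by a graphic arrangement.
\end{example}

\begin{example}
Take $k=2$ in Example \ref{fan}, with $H_1=\{x_2=0\}$ and $H_2=\{x_3=0\}$. Then
$|\A|=7$ and $c_1=c_2=2$. The arrangement $\A^X$ has two members, on which
$(n_1,n_2)$ takes the values $(2,3)$ and $(3,2)$. So $d=2$, and Theorem \ref{two}
gives the minimal free resolution
$$
0\to S[-4]\to S[-3]^{\oplus4}\to S[-1]\oplus S[-2]^{\oplus6}\to D(\A\setminus\B)\to0 .
$$
\end{example}

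\begin{example}
Let $\K$ be infinite, $S=\K[x_1,x_2,w_1,w_2,y_1,y_2]$ and $Q(\B)=x_1x_2(x_1-x_2)$.
Put
$$
P_1=w_1w_2,\qquad P_2=y_1y_2,\qquad P_3=(w_1+y_2)(w_2+y_1).
$$
Then $(P_1,P_2):P_3=(w_1,y_1)\cap(w_2,y_2)$, which has projective dimension two.
The proof of Proposition \ref{circuit} shows that
$(x_1,P_1)\cap(x_2,P_2)\cap(x_1-x_2,P_3)$ has projective dimension four. By
Proposition \ref{realize}, there is a free $\A\supset\B$ in $\K^6$ with
$\pd D(\A\setminus\B)=4>|\B|$. By Theorem \ref{main}, the inequality
$\pd D(\A\setminus\B)\le|\B|$ cannot fail with fewer deleted hyperplanes or in a
smaller dimension.
\end{example}

\end{document}
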